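\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}

\title{Linear forms in logarithms of algebraic numbers:\\
a short proof of the rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

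\begin{abstract}
Let $\log a_1,\dots,\log a_n$ be $\Q$-linearly independent logarithms of algebraic numbers,
and suppose that the Galois orbit of $(a_1,\dots,a_n)$ generates a group of rank $\rho$. We
give a short, self-contained proof of the ineffective inequality
\[
 |h_1\log a_1+\dots+h_n\log a_n|\ \gg_{\varepsilon}\ \max_j|h_j|^{-(n-1+\rho)-\varepsilon}
 \qquad(h\in\Z^n\setminus\{0\}),
\]
which G.~V. and D.~V. Chudnovsky obtained for positive real $a_j$ from an interpolation
determinant and a geometric interpolation theorem. We replace the determinant by one
polynomial with integer coefficients, found by the box principle. We replace the
interpolation theorem by a zero estimate that follows from the chain rule and Noetherian
induction. No intersection theory, blow-up or cohomology is used.
\end{abstract}

\section{Introduction}

\subsection{Linear forms in \texorpdfstring{$n$}{n} logarithms}

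For $h\in\Z^n$ write $|h|=|h_1|+\dots+|h_n|$. Given $a=(a_1,\dots,a_n)\in(\Qbar^\times)^n$,
denote by $\Pi(a)$ the subgroup of $(\Qbar^\times)^n$ generated by the \emph{conjugate
tuples} $(\sigma a_1,\dots,\sigma a_n)$, $\sigma\in\Gal(\Qbar/\Q)$, and by $\rho(a)$ its
rank.

\begin{theorem}\label{thm:main}
Let $L_1,\dots,L_n$ be complex numbers, linearly independent over $\Q$, such that the numbers
$a_j=e^{L_j}$ are algebraic. Then each $\varepsilon>0$ admits a constant $C>0$ with
\begin{equation}\label{eq:main}
 |h_1L_1+\dots+h_nL_n|\ \ge\ C\,|h|^{-(n-1+\rho(a))-\varepsilon}
 \qquad(h\in\Z^n\setminus\{0\}).
\end{equation}
\end{theorem}

The real logarithms of multiplicatively independent positive numbers are linearly independent
over $\Q$. So Theorem~\ref{thm:main} contains the main theorem of G.~V. and D.~V. Chudnovsky
\cite[Theorem~1.1]{CC}. The purpose of this paper is a simpler proof of their theorem.
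Complex logarithms are allowed because they cost nothing extra. We also recover the
consequences drawn in \cite{CC}.

\begin{corollary}\label{cor:main}
In \eqref{eq:main} the number $n-1+\rho(a)$ may be replaced by
\begin{enumerate}
\item $n-1+[\Q(a_1,\dots,a_n):\Q]$, and so by $n$ when the $a_j$ are rational;
\item $2n-1$, when each $a_j$ is rational or quadratic of norm $\pm1$.
\end{enumerate}
\end{corollary}

\subsection{Two logarithms}

Write $\mu(\xi)$ for the irrationality exponent of a real irrational number $\xi$.

\begin{corollary}\label{cor:two}
If $a_1,a_2$ are multiplicatively independent positive real algebraic numbers, then
$\mu(\log a_1/\log a_2)\le\rho(a_1,a_2)+2$.
\end{corollary}

This is the main result of Part~I of \cite{CC}. It needs no separate argument here.

\subsection{Context and method}

\paragraph{Relation to earlier work.}
The bounds of Baker's theory \cite{BW} are effective, but their exponents grow with the
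heights of the $a_j$. The method behind \eqref{eq:main} begins with OpenAI's proof that
$\mu(\pi)=2$ \cite{OAI}. It was adapted to the logarithm of a rational number by Liu, Jiang
and Zhang \cite{LJZ}. G.~V. Chudnovsky then treated quotients of two logarithms \cite{L},
forms in $n$ logarithms of rational numbers \cite{C}, and the logarithm of an algebraic
number \cite{G}.

The proof in \cite{CC} has two halves. One bounds an interpolation determinant from both
sides, through a collision count and a dichotomy on its rows. The other is the non-vanishing
of that determinant, which is imported from the interpolation theorem of \cite{C}. That
theorem rests on an inequality for curves, proved by induction on the dimension of the torus
from a base case in \cite{L}. Already for a one-dimensional torus, the proof of such a
theorem uses B\'ezout multiplicity estimates, a blow-up, numerical positivity and Serre
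vanishing; see \cite[Section~2]{LJZ}. We replace both halves, and use no result of these
papers.

We do use several of their ideas. From \cite{OAI} come the use of one additive variable for
each of many approximations, the weighted simplices of monomials, and the truncation of the
logarithmic series. The choice of approximations in general position by induction on $n$ is
from \cite{C}. The centers, and the observation that they fall into few cosets, are from
\cite{G,CC}, and our parameters are balanced as in \cite{CC}. The plan of differentiating a
polynomial of high order, and of treating the fibres over the torus separately, is also
that of \cite{OAI,LJZ}.

Other ingredients are older. The index with rapidly decreasing degrees goes back to Roth
\cite{R}. Our zero estimate is of the type of Dyson's lemma \cite{EV,N}, and
Lemma~\ref{lem:index} does the job usually given to Faltings's product theorem \cite{F}.
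The Noetherian induction is an elementary analogue of the d\'evissage in the
Nakai--Moishezon criterion \cite{K}. Auxiliary functions that are small on a polydisc were
constructed in the manner of Section~\ref{sec:analytic} by Waldschmidt \cite{W}.

\paragraph{The idea for the zero estimate.}
We work with polynomials in torus variables $Y_1,\dots,Y_n$ and additive variables
$X_1,\dots,X_m$. A derivative in $X_i$ costs $w_i$, where $w_1\ll\dots\ll w_m$. Let $V$ be a
subvariety on which $Y$ is not constant. The chain rule along $V$ shows that, for all but at
most $n-1$ indices $i$, a derivative in $X_i$ can be traded for one that costs at most
$w_{i-1}$. Differentiating a polynomial down to its leading coefficient is therefore cheap,
so some cheap derivative does not vanish on $V$. Noetherian induction turns this fact into a
sharp count of dimensions.

\paragraph{The idea for the auxiliary polynomial.}
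Let $r_1,\dots,r_m\in\Z^n$ make the linear form too small. The centers are at least $Q^\rho$
points of $\Pi(a)$ that lie in $O(Q^{\rho-1})$ cosets of $\langle a\rangle$. Since
$r_i\cdot L$ is small, the centers in one coset are close to a single analytic leaf
$z\mapsto(be^z,r_1\cdot z,\dots,r_m\cdot z)$. The box principle gives a polynomial over $\Z$
that is small near all these leaves. The set of centers is Galois stable, so the first Taylor
coefficients at the centers are small together with all their conjugates. Hence they vanish,
and the zero estimate forbids this.

\paragraph{Organization and conventions.}
Section~\ref{sec:zero} proves the zero estimate and is purely algebraic.
Sections~\ref{sec:red}--\ref{sec:end} prove Theorem~\ref{thm:main}, and Section~\ref{sec:cor}
the corollaries. Apart from textbook algebra and Cauchy's inequality, we quote only the
Chebyshev-type bound
\begin{equation}\label{eq:lcm}
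 \lcm(1,\dots,k)\le e^{2k};
\end{equation}
Hanson \cite{H} proves it with $3^k$. The dot is the bilinear product. Products of $n$-tuples
and functions of them, such as $be^z$, $b(1+t)$ and $\log(1+t)$, are taken coordinatewise.
Unlike the proof in \cite{CC}, ours has not been formalized.

\section{The zero estimate}\label{sec:zero}

Fix $m\ge n\ge1$ and vectors $r_1,\dots,r_m\in\Z^n$, any $n$ of which are linearly
independent. Fix $0<\eta<1$ and positive real weights $\omega$, $v=w_0$ and
$w=(w_1,\dots,w_m)$ such that
\begin{equation}\label{eq:sep}
 v\le\eta\omega,\qquad w_{i-1}\le\eta w_i\quad(1\le i\le m).
\end{equation}
For $x>0$ let $N(x,k)$ count the pairs $(\lambda,\beta)\in\Z_{\ge0}^n\times\Z_{\ge0}^m$ with
$x|\lambda|+w\cdot\beta\le k$. Comparison with the volume of a simplex gives
\begin{equation}\label{eq:count}
 N(x,k)\sim\frac{k^{n+m}}{(n+m)!\,x^nw_1\cdots w_m}\qquad(k\to\infty),
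\end{equation}
and the count with strict inequality has the same asymptotics.

Put $\cP=\C[Y_1,\dots,Y_n,X_1,\dots,X_m]$. For real $k$ let $\cP_k$ be the span of the
monomials $Y^\alpha X^\gamma$ with $\omega|\alpha|+w\cdot\gamma\le k$. For $F\in\cP$ and
$b\in(\C^\times)^n$ put
\[
 \widehat F_b(t,u)=F\bigl(b(1+t),\,(u_i+r_i\cdot\log(1+t))_{i\le m}\bigr)
 \in\C[[t_1,\dots,t_n,u_1,\dots,u_m]].
\]
This identifies the completion of $\cP$ at the point $(b,0)$ with $\C[[t,u]]$. The
\emph{weight} of $t^\lambda u^\beta$, or of the pair $(\lambda,\beta)$, is
$v|\lambda|+w\cdot\beta$. Let $\ord_bF$ be the least weight of a monomial of $\widehat F_b$,
with $\ord_b0=\infty$. The commuting derivations
\[
 D_j=Y_j\frac{\partial}{\partial Y_j}+\sum_{i=1}^mr_{ij}\frac{\partial}{\partial X_i},\qquad
 \partial_i=\frac{\partial}{\partial X_i}
\]
preserve every $\cP_k$. They act on $\widehat F_b$ as $(1+t_j)\,\partial/\partial t_j$ and
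$\partial/\partial u_i$. Hence $D^\lambda\partial^\beta$ lowers $\ord_b$ by at most the
weight of $(\lambda,\beta)$.

\begin{theorem}[Zero estimate]\label{thm:zero}
Let $H>0$, and let $P$ be a polynomial with
\begin{equation}\label{eq:shape}
 0\ne P\in\cP_H,\qquad w_i\deg_{X_i}P\le\eta H\quad(1\le i\le m).
\end{equation}
Let $0<\theta\le1$, and suppose that $\ord_bP\ge(\theta+n\eta)H$ for every $b$ in a finite
set $\Sigma\subset(\C^\times)^n$. Then
\[
 |\Sigma|\,(\omega/v)^n\,\theta^{n+m}\le1 .
\]
\end{theorem}

We need two lemmas, the first of which is classical. Differentials are K\"ahler differentials
over $\C$. Recall that elements of a finitely generated field $K\supset\C$ are algebraically
independent over $\C$ exactly when their differentials are linearly independent over $K$.

\begin{lemma}\label{lem:log}
If $x\in K$ and $y\in K^\times$ satisfy $dx=dy/y$, then $y\in\C$.
\end{lemma}

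\begin{proof}
Suppose $y\notin\C$, so that $dy\ne0$. The elements $x,y$ are algebraically dependent, and
the polynomials vanishing at $(x,y)$ are the multiples of an irreducible $\Phi(S,T)$.
Differentiating $\Phi(x,y)=0$ shows that $\Phi_S+T\Phi_T$ vanishes at $(x,y)$. By comparison
of degrees it equals $\zeta\Phi$ with $\zeta\in\C$. If $\Phi=\sum_k\phi_k(S)T^k$, this says
$\phi_k'=(\zeta-k)\phi_k$, so a non-zero $\phi_k$ is constant and has $k=\zeta$. Thus $\Phi$
is a constant times a power of $T$, which is absurd since $y\ne0$.
\end{proof}

\begin{lemma}[A cheap derivative]\label{lem:index}
Let $\fp\subset\cP$ be a prime ideal whose zero set contains a point $(b,0)$ with
$b\in(\C^\times)^n$, and suppose that some $Y_j$ is not constant modulo $\fp$. If $P$
satisfies \eqref{eq:shape}, then $D^\lambda\partial^\beta P\notin\fp$ for some
$(\lambda,\beta)$ of weight at most $n\eta H$.
\end{lemma}

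\begin{proof}
Let $y_j$ and $x_i$ be the images of $Y_j$ and $X_i$ in the fraction field $K$ of $\cP/\fp$.
We have $y_j\ne0$ because $b_j\ne0$. Put
\[
 \varphi_i=dx_i-\sum_jr_{ij}\,\frac{dy_j}{y_j},
\]
and call $i$ \emph{exceptional} if $\varphi_i=0$. In that case $\prod_jy_j^{r_{ij}}\in\C$ by
Lemma~\ref{lem:log}, so $\sum_jr_{ij}\,dy_j/y_j=0$. If $n$ indices were exceptional, the
independence of the corresponding $r_i$ would make every $y_j$ constant. So at most $n-1$
indices are exceptional. Put $w_i'=w_i$ for these, and $w_i'=w_{i-1}$ for the others.

Let $\ind F$ be the least weight of a pair $(\lambda,\beta)$ with
$D^\lambda\partial^\beta F\notin\fp$, or $\infty$ if there is none. We claim that
\begin{equation}\label{eq:trade}
 \ind F\le\ind(\partial_iF)+w_i'\qquad\text{if $F$ does not involve }X_{i+1},\dots,X_m .
\end{equation}
This is clear if $i$ is exceptional or $\ind(\partial_iF)=\infty$. Otherwise choose
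$(\lambda,\beta)$ of weight $\ind(\partial_iF)$ such that $U=D^\lambda\partial^\beta F$
satisfies $\partial_iU\notin\fp$. The polynomial $U$ does not involve $X_{i+1},\dots,X_m$
either, so the chain rule reads
\[
 d\bigl(U(y,x)\bigr)=\sum_{j=1}^n(D_jU)(y,x)\,\frac{dy_j}{y_j}
 +\sum_{k=1}^{i}(\partial_kU)(y,x)\,\varphi_k .
\]
The term with $k=i$ is not zero. Therefore one of the polynomials
$U,\ D_1U,\dots,D_nU,\ \partial_1U,\dots,\partial_{i-1}U$ lies outside $\fp$. Each of them is
obtained from $U$ at an additional weight of at most $w_{i-1}$. This proves \eqref{eq:trade}.

Now put $F_m=P$, and for $i=m,\dots,1$ put
\[
 \gamma_i=\deg_{X_i}F_i,\qquad F_{i-1}=\partial_i^{\gamma_i}F_i .
\]
Each $F_i$ is non-zero and does not involve $X_{i+1},\dots,X_m$. Repeated use of
\eqref{eq:trade} gives $\ind P\le\ind F_0+\sum_iw_i'\gamma_i$. The polynomial $F_0\in\C[Y]$
is a multiple of the coefficient of $X^\gamma$ in $P$, so its total degree $d_0$ satisfies
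$\omega d_0+w\cdot\gamma\le H$. It vanishes at $b$ to order at most $d_0$, and so does
$F_0(be^z)$ at $z=0$. Hence $(D^\lambda F_0)(b)\ne0$ for some $|\lambda|\le d_0$, and
$\ind F_0\le vd_0$. By \eqref{eq:sep} and \eqref{eq:shape},
\[
 \ind P\le vd_0+\sum_iw_i'\gamma_i
 \le\eta\,(\omega d_0+w\cdot\gamma)+(n-1)\eta H\le n\eta H .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
For real $k$ let $J_k$ be the ideal of all $F\in\cP$ with $\ord_bF\ge k$ for every
$b\in\Sigma$. Then $J_kJ_l\subset J_{k+l}$, and $J_k=\cP$ for $k\le0$. For $k>0$ the zero set
of $J_k$ is $\Sigma\times\{0\}$, and the Chinese remainder theorem gives
$\dim\cP/J_k\sim|\Sigma|\,N(v,k)$ as $k\to\infty$.

Call an ideal $I\subset\cP$ \emph{good} if there is $\delta\ge0$ such that
\begin{equation}\label{eq:good}
 \cP=\cP_{k+\delta}+J_{\theta k}+I\qquad\text{for all real }k .
\end{equation}
If the zero ideal is good, then $\dim\cP/J_{\theta k}\le N(\omega,k+\delta)$, and the theorem
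follows from \eqref{eq:count} as $k\to\infty$. Suppose it is not good. Since $\cP$ is
Noetherian, there is an ideal $I\ne\cP$ that is maximal among those that are not good.

\emph{The ideal $I$ is prime.} Suppose that $fg\in I$ with $f,g\notin I$, and let
$f\in\cP_l$. The ideals $I+(f)$ and $I+(g)$ are good, and we may take the same $\delta$ for
both. Then
\[
 f\cP=f\,(\cP_{k+\delta}+J_{\theta k}+I+g\cP)\subset\cP_{k+\delta+l}+J_{\theta k}+I .
\]
Inserting this in $\cP=\cP_{k+\delta}+J_{\theta k}+I+f\cP$ shows that $I$ is good, a
contradiction.

The zero set of $I$ contains a point $(b,0)$ with $b\in\Sigma$. For otherwise
$J_{\theta k}+I=\cP$ for all $k$ by the Nullstellensatz, and $I$ would be good. Two cases
remain.

\emph{Case 1: every $Y_j$ is constant modulo $I$.} Then $Y_j\equiv b_j$, and the monomials
$X^\gamma$ span $\cP/I$. By the Chinese remainder theorem there are $g_i\in\C[Y]$ such that,
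for every $b'\in\Sigma$, the series $g_i(b'(1+t))-r_i\cdot\log(1+t)$ has no terms of total
degree less than $w_i/v$. Then $X_i-g_i\in J_{w_i}$, while $g_i\equiv g_i(b)=0$ modulo $I$.
So $X_i\in J_{w_i}+I$, and $X^\gamma\in J_{w\cdot\gamma}+I$ for every $\gamma$. It follows
that $\cP=\cP_k+J_k+I$ for all $k$. As $\theta\le1$, the ideal $I$ is good.

\emph{Case 2: some $Y_j$ is not constant modulo $I$.} Lemma~\ref{lem:index} gives a
derivative $F$ of $P$ with $F\in\cP_H\cap J_{\theta H}$ and $F\notin I$. The ideal $I+(F)$ is
good, with some constant $\delta$. We show that $I$ satisfies \eqref{eq:good} with the same
$\delta$. This is trivial for $k\le0$. If it holds for $k-H$, then
\[
 F\cP=F\,(\cP_{k-H+\delta}+J_{\theta(k-H)}+I)\subset\cP_{k+\delta}+J_{\theta k}+I ,
\]
and since $\cP=\cP_{k+\delta}+J_{\theta k}+I+F\cP$, it holds for $k$. So $I$ is good.

Both cases contradict the choice of $I$.
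\end{proof}

\section{Reduction and the induction}\label{sec:red}

We prove Theorem~\ref{thm:main} by induction on $n$. For $n=1$ it follows from
$|hL_1|\ge|L_1|>0$. Let $n\ge2$, assume the theorem for fewer logarithms, and put
\[
 L=(L_1,\dots,L_n),\qquad\rho=\rho(a),\qquad\kappa_0=n-1+\rho .
\]
Fix $\nu>\kappa_0$. Since $h\cdot L\ne0$ for $h\ne0$, it is enough to show that
\begin{equation}\label{eq:small}
 |h\cdot L|\le|h|^{-\nu}
\end{equation}
has only finitely many solutions $h\in\Z^n\setminus\{0\}$. Until the end of
Section~\ref{sec:end} we assume that it has infinitely many. Fix $\kappa$ with
$\kappa_0<\kappa<\nu$, so that $\kappa>1$, and fix $v\ge8$ with
$\kappa(1+8/v)\le\nu-8/v$.

\begin{lemma}[Selection]\label{lem:sel}
Outside any finite union of proper subspaces of $\Q^n$ there are vectors $r\in\Z^n$, with
$|r|$ arbitrarily large, such that $|r\cdot L|\le|r|^{-\kappa}$ and $r\in l\,\Z^n$ for every
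positive integer $l\le(2/v)\log|r|$.
\end{lemma}

\begin{proof}
Let $V\subset\Q^n$ be a subspace of dimension $k$, where $1\le k<n$, and let the columns of
the matrix $B$ be a basis of $V\cap\Z^n$. The entries of $L'=B^{\mathsf T}L$ are linearly
independent logarithms of algebraic numbers $a'_1,\dots,a'_k$. The monomial map that sends
$a$ to $a'$ commutes with the Galois action, so it maps $\Pi(a)$ onto $\Pi(a')$, and
$\rho(a')\le\rho$. For $h=Bh'\ne0$ the induction hypothesis with $\varepsilon=1$ gives
\[
 |h\cdot L|=|h'\cdot L'|\gg|h'|^{-k-\rho}\gg|h|^{-\kappa_0},
\]
with constants depending on $B$ and $L$. So $V$ contains only finitely many solutions of
\eqref{eq:small}.

We may therefore take an arbitrarily large solution $h$ outside the given subspaces. Let
$\Lambda$ be the least common multiple of the positive integers up to $(4/v)\log|h|$, and put
$r=\Lambda h$. By \eqref{eq:lcm} we have $\Lambda\le|h|^{8/v}$, so
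$|h|\le|r|\le|h|^{1+8/v}\le|h|^2$. This gives the divisibility, and
$|r\cdot L|\le|h|^{8/v-\nu}\le|h|^{-\kappa(1+8/v)}\le|r|^{-\kappa}$.
\end{proof}

\section{The centers}\label{sec:centers}

Let $a^{(1)},\dots,a^{(d)}$ be the distinct conjugate tuples of $a$. For an integer $Q\ge1$
the set of \emph{centers} is
\[
 \Sigma=\Bigl\{\,\prod_{l=1}^d(a^{(l)})^{k_l}:\ k_1,\dots,k_d\in\{0,\dots,Q-1\}\Bigr\}
 \subset\Pi(a).
\]

\begin{lemma}\label{lem:centers}
There is $C_0\ge1$, independent of $Q$, such that the following hold.
\begin{enumerate}
\item[(i)] The set $\Sigma$ is stable under $\Gal(\Qbar/\Q)$, and $|\Sigma|\ge Q^\rho$.
\item[(ii)] For $b\in\Sigma$ we have $|b_j|\le e^{C_0Q}$. There is a positive integer
$\Delta\le e^{C_0Q}$ such that $\Delta b_j$ is an algebraic integer for all $b\in\Sigma$ and
all $j$.
\item[(iii)] There is a subset $\Sigma'\subset\Sigma$ with $|\Sigma'|\le C_0Q^{\rho-1}$ such
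that every $b\in\Sigma$ can be written as $b=b'a^s$, where $b'\in\Sigma'$, $s\in\Z$,
$|s|\le C_0Q$ and $|sL_j|\le C_0Q$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Galois group permutes the $a^{(l)}$, and some $\rho$ of them are multiplicatively
independent.

(ii) The first bound is clear. For $\Delta$ take the $dQ$-th power of a common denominator of
$a_1,\dots,a_n$.

(iii) The tuple $a$ has infinite order, since otherwise all the $L_j$ would be rational
multiples of $2\pi\sqrt{-1}$, whereas $n\ge2$. So $\Pi(a)/\langle a\rangle$ is the product of
$\Z^{\rho-1}$ and a finite group. The images of the centers in $\Z^{\rho-1}$ have coordinates
$O(Q)$, so $\Sigma$ meets $O(Q^{\rho-1})$ cosets of $\langle a\rangle$. Let $\Sigma'$ contain
one center from each of these cosets. Fix a homomorphism $\psi:\Pi(a)\to\Z$ with
$\psi(a)\ne0$. If $b=b'a^s$ with $b,b'\in\Sigma$, then $|s|\le|\psi(b)-\psi(b')|=O(Q)$.
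\end{proof}

\section{The construction}\label{sec:construction}

\paragraph{Fixed parameters.}
There are real numbers $c>1$, $0<\theta<A<1$ and $0<\eta<\frac14$ with
\begin{equation}\label{eq:params}
 c^{\kappa_0}A<1<c^{\kappa_0+1}\theta,\qquad\kappa\,(A-\theta-n\eta)>1-A+5\eta .
\end{equation}
Indeed, for $A=c^{-\kappa_0}$ and $\theta=c^{-\kappa_0-1}$ the quotient
$(1-A)/(A-\theta)=c\,(c^{\kappa_0}-1)/(c-1)$ tends to $\kappa_0<\kappa$ as $c\to1$. Fix $c>1$
for which it is less than $\kappa$. Then decrease $A$ slightly, increase $\theta$ slightly,
and take $\eta$ small.

\paragraph{Dimension and centers.}
For an integer $m\ge n$ put
\[
 Q=\lceil c^m\rceil,\qquad R=4C_0Q,\qquad\omega=2e^{\kappa+1}R/\eta .
\]
Fix $m$ so large that $v\le\eta\omega$, that $m(1-\eta)^{n+m}<\frac12$, and that
\begin{align}
 (2\kappa+5)\,C_0Q^{\rho-1}\,\omega^nA^{n+m}&<\eta/2,\label{eq:few}\\
 Q^\rho\,(\omega/v)^n\,\theta^{n+m}&>1.\label{eq:many}
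\end{align}
This is possible by \eqref{eq:params}: up to factors bounded above and below, the two left
sides are $(c^{\kappa_0}A)^m$ and $(c^{\kappa_0+1}\theta)^m$. Let $\Sigma$, $\Sigma'$ and
$\Delta$ be given by Lemma~\ref{lem:centers} for this $Q$.

\paragraph{Approximations.}
Choose $r_1,\dots,r_m$ in turn by Lemma~\ref{lem:sel}, and put $w_i=\log|r_i|$. Take $r_i$
outside every subspace spanned by at most $n-1$ of its predecessors, and so large that
$w_1\ge\omega$ and $w_i\ge w_{i-1}/\eta$ for $i\ge2$. Then any $n$ of the $r_i$ are linearly
independent and \eqref{eq:sep} holds, so we are in the setting of Section~\ref{sec:zero}.
Moreover
\begin{equation}\label{eq:approx}
 |r_i|=e^{w_i},\qquad|r_i\cdot L|\le e^{-\kappa w_i},\qquad
 r_i\in l\,\Z^n\quad(1\le l\le2w_i/v).
\end{equation}
All these data now stay fixed, and only the degree $H$ tends to infinity.

\paragraph{Monomials.}
Let $\mathcal M$ be the set of pairs $(\alpha,\gamma)\in\Z_{\ge0}^n\times\Z_{\ge0}^m$ with
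$\omega|\alpha|+w\cdot\gamma\le H$ and $w_i\gamma_i\le\eta H$ for all $i$, and put
$M=|\mathcal M|$. Among the pairs that satisfy the first condition, at most
$N(\omega,(1-\eta)H)$ have $w_i\gamma_i>\eta H$ for a given $i$; to see this, subtract
$\lfloor\eta H/w_i\rfloor+1$ from $\gamma_i$. Since $m(1-\eta)^{n+m}<\frac12$, it follows
from \eqref{eq:count} that $M>\frac12N(\omega,H)$ for large $H$. Also
$N(1,AH)/N(\omega,H)\to\omega^nA^{n+m}$. So \eqref{eq:few} gives, for large $H$,
\begin{equation}\label{eq:box}
 (2\kappa+5)\,|\Sigma'|\,N(1,AH)<\eta M .
\end{equation}

\section{The analytic upper bound}\label{sec:analytic}

For a polynomial $P$ and $b\in\Sigma'$ consider the entire function
\[
 f_b(z,u)=P\bigl(be^z,\,(u_i+r_i\cdot z)_{i\le m}\bigr),
\]
and let $\mathcal D$ be the polydisc $|z_j|\le R$, $|u_i|\le Re^{-\kappa w_i}$.

\begin{proposition}\label{prop:aux}
For large $H$ there is $P\in\Z[Y,X]$ satisfying \eqref{eq:shape} such that
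\[
 |f_b|\le e^{(1+4\eta-(\kappa+1)A)H}\quad\text{on }\mathcal D,\qquad\text{for all }b\in\Sigma'.
\]
\end{proposition}

\begin{proof}
Call $P=\sum_{(\alpha,\gamma)\in\mathcal M}p_{\alpha\gamma}Y^\alpha X^\gamma$
\emph{admissible} if its coefficients are integers with
$|p_{\alpha\gamma}|\le e^{(1+\eta)H-w\cdot\gamma}$. A non-zero admissible polynomial
satisfies \eqref{eq:shape}.

\emph{Sizes.} Let $P$ be admissible. Recall that $\eta\omega=2e^{\kappa+1}R$ and
$w_i\ge\omega$. On the larger polydisc $|z_j|\le e^{\kappa+1}R$, $|u_i|\le Re^{w_i}$ we
therefore have
\[
 |b_je^{z_j}|\le e^{\eta\omega},\qquad
 |u_i+r_i\cdot z|\le\eta\omega\,e^{w_i}\le e^{(1+\eta)w_i}.
\]
So the monomial $Y^\alpha X^\gamma$ has modulus at most $e^{w\cdot\gamma+\eta H}$ there, and
$|f_b|\le Me^{(1+2\eta)H}$. Expand $f_b$ in monomials normalized for $\mathcal D$:
\[
 f_b=\sum_{\lambda,\beta}f_{b,\lambda,\beta}\,
 \prod_j\Bigl(\frac{z_j}R\Bigr)^{\lambda_j}\prod_i\Bigl(\frac{u_i}{Re^{-\kappa w_i}}\Bigr)^{\beta_i}.
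\]
With $\ell=\ell(\lambda,\beta)=|\lambda|+w\cdot\beta$, Cauchy's inequality on the larger
polydisc gives
\begin{equation}\label{eq:cauchy}
 |f_{b,\lambda,\beta}|\le Me^{(1+2\eta)H-(\kappa+1)\ell}.
\end{equation}
The series $\sum_{\lambda,\beta}e^{-\eta\ell}$ converges, and $A<1$. Hence
\begin{equation}\label{eq:tail}
 \sum_{\ell>AH}|f_{b,\lambda,\beta}|=O\bigl(Me^{(1+3\eta-(\kappa+1)A)H}\bigr),
\end{equation}
uniformly in admissible $P$.

\emph{The box principle.} There are $|\Sigma'|\,N(1,AH)$ coefficients $f_{b,\lambda,\beta}$
with $b\in\Sigma'$ and $\ell\le AH$, and they are linear in $P$. For large $H$ they lie in
the disc of radius $e^{2H}$, by \eqref{eq:cauchy}. This disc can be covered by at most
$e^{(2\kappa+5)H}$ squares of diameter $e^{-\kappa H}$. On the other hand, there are at least
$e^{\eta HM}$ admissible polynomials with non-negative coefficients. By \eqref{eq:box}, two
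of them place each of these $f_{b,\lambda,\beta}$ in the same square. Their difference $P$ is
non-zero and admissible, and it has $|f_{b,\lambda,\beta}|\le e^{-\kappa H}$ whenever
$b\in\Sigma'$ and $\ell\le AH$. Together with \eqref{eq:tail} this gives, on $\mathcal D$,
\[
 |f_b|\le N(1,AH)\,e^{-\kappa H}+O\bigl(Me^{(1+3\eta-(\kappa+1)A)H}\bigr).
\]
The claim follows, because $-\kappa<1-(\kappa+1)A$ and both $M$ and $N(1,AH)$ grow
polynomially in $H$.
\end{proof}

\section{Vanishing at the centers and the end of the proof}\label{sec:end}

\begin{proposition}\label{prop:vanish}
The polynomial of Proposition~\ref{prop:aux} satisfies $\ord_bP\ge(\theta+n\eta)H$ for every
$b\in\Sigma$.
\end{proposition}

\begin{proof}
\emph{Truncation.} Write $r_i\cdot\log(1+t)=G_i(t)+E_i(t)$, where
\[
 G_i(t)=\sum_{j=1}^n\ \sum_{1\le l\le2w_i/v}(-1)^{l-1}\,\frac{r_{ij}}l\,t_j^l .
\]
By \eqref{eq:approx} the polynomial $G_i$ has integer coefficients. For $b\in\Sigma$ put
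\[
 \widetilde P_b(t,u)=P\bigl(b(1+t),\,(u_i+G_i(t))_{i\le m}\bigr).
\]
Then $\widehat P_b(t,u)=\widetilde P_b(t,u+E(t))$, and every term of $E_i$ has weight greater
than $w_i$. So it suffices to show that $\widetilde P_b$ has no monomial of weight less than
$(\theta+n\eta)H$.

\emph{Size.} Write $b=b'a^s$ as in Lemma~\ref{lem:centers}(iii). Let
$|t_j|\le e^{-\kappa v}$, which is less than $\frac12$, and let $|u_i|\le e^{-\kappa w_i}$.
Then
\[
 \widetilde P_b(t,u)=f_{b'}(z,u'),\qquad z=sL+\log(1+t),\qquad
 u_i'=u_i-E_i(t)-s\,(r_i\cdot L).
\]
Since $\kappa>1$, we have
$|E_i(t)|\le2|r_i|\,(e^{-\kappa v})^{2w_i/v}\le2e^{-\kappa w_i}$. With \eqref{eq:approx} this
gives
\[
 |z_j|\le C_0Q+1\le R,\qquad|u_i'|\le(3+C_0Q)\,e^{-\kappa w_i}\le Re^{-\kappa w_i}.
\]
So $(z,u')\in\mathcal D$. Fix $(\lambda,\beta)$ of weight less than $(\theta+n\eta)H$, and let
$\xi_b$ be the coefficient of $t^\lambda u^\beta$ in $\widetilde P_b$.
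Proposition~\ref{prop:aux} and Cauchy's inequality give
\begin{equation}\label{eq:xi}
 |\xi_b|\le\exp\bigl(\bigl(\kappa(\theta+n\eta)+1+4\eta-(\kappa+1)A\bigr)H\bigr)
 \qquad(b\in\Sigma).
\end{equation}

\emph{Arithmetic.} The number $\xi_b$ is the value at $b$ of a polynomial with integer
coefficients and total degree at most $H/\omega$, and this polynomial does not depend on $b$.
So $\Delta^{\lfloor H/\omega\rfloor}\xi_b$ is an algebraic integer. Its conjugates are the
numbers $\Delta^{\lfloor H/\omega\rfloor}\xi_{\sigma b}$, and $\sigma b\in\Sigma$. We have
$\Delta^{\lfloor H/\omega\rfloor}\le e^{\eta H}$, because $C_0Q\le\eta\omega$. By
\eqref{eq:xi} and \eqref{eq:params}, all the conjugates have modulus at most
\[
 \exp\bigl(\bigl(1-A+5\eta-\kappa(A-\theta-n\eta)\bigr)H\bigr)<1 .
\]
The norm is thus a rational integer of modulus less than $1$, and $\xi_b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
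By Propositions~\ref{prop:aux} and~\ref{prop:vanish}, Theorem~\ref{thm:zero} applies to $P$
and $\Sigma$. As $|\Sigma|\ge Q^\rho$, it gives $Q^\rho(\omega/v)^n\theta^{n+m}\le1$, which
contradicts \eqref{eq:many}. So \eqref{eq:small} has finitely many solutions for every
$\nu>n-1+\rho$, and the induction is complete.
\end{proof}

\section{The corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The tuple $a$ has exactly $[\Q(a_1,\dots,a_n):\Q]$ conjugates, and they generate
$\Pi(a)$.

(2) Each conjugate of $a_j$ has the form $\pm a_j^{\pm1}$. So $\Pi(a)$ is contained in
$\prod_j\langle-1,a_j\rangle$, a group of rank at most $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Put $\xi=\log a_1/\log a_2$, and let $|\xi-p/q|\le1$ with $q\ge1$. Then $|p|\ll q$, and
Theorem~\ref{thm:main} gives
\[
 \Bigl|\xi-\frac pq\Bigr|=\frac{|q\log a_1-p\log a_2|}{q\,|\log a_2|}
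 \gg q^{-\rho(a_1,a_2)-2-\varepsilon}.\qedhere
\]
\end{proof}

\section{Remarks}

\begin{remark}[The exponent]
The weight $\omega$ is of order $Q$ because the centers have logarithmic height $O(Q)$. The
box principle pays for $O(Q^{\rho-1})$ leaves and needs $Q^{n+\rho-1}A^m$ to be small. The zero
estimate profits from $Q^\rho$ centers and needs $Q^{n+\rho}\theta^m$ to be large. When $A$
and $\theta$ are near $1$, these requirements allow $(1-A)/(A-\theta)$ to be close to
$n-1+\rho$. This quotient is what $\kappa$ has to exceed in Proposition~\ref{prop:vanish}.
\end{remark}

\begin{remark}[Ineffectivity]
As in Roth's theorem, the contradiction needs $m$ solutions of \eqref{eq:small} of widely
different sizes. Nothing bounds the size of a single solution, so the argument does not yield
a value of $C$.
\end{remark}

\end{document}
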